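\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{\textbf{\large A critical ellipticity ratio for H\"older regularity of subdiffusion equations with state-dependent memory}}
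\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Allen on nondivergence equations that are nonlocal in both time and space and have measurable, state-dependent kernels. For all fractional orders and in every dimension, the expected H\"older estimate is false when the ellipticity ratio is large. There is even a linear equation with a continuous viscosity solution that is nowhere H\"older continuous. The construction uses a barrier weighted by the renewal function of the underlying subordinator, and it also covers non-stable memory kernels. We show that the H\"older estimate does hold for ratios close to one, so there is a nontrivial critical ratio. In contrast, maximum principles with $L^p$ data, $p<\infty$, fail for every ratio larger than one, both for the fractional time derivative and for the elliptic class of Caffarelli and Silvestre.
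\vspace{2mm}

\noindent\textbf{Keywords:} inverse subordinator; renewal function; fractional time derivative; Krylov--Safonov estimate; Aleksandrov--Bakelman--Pucci estimate.
\vspace{2mm}

\noindent\textbf{MSC (2020):} Primary 35B65; Secondary 35R11, 35D40, 60K50
\end{abstract}

\section{Introduction}

Let $\alpha\in(0,1)$ and $\beta\in(0,2)$. Let $E$ be the inverse of an $\alpha$-stable subordinator $D$, and let $Y$ be an independent isotropic $\beta$-stable process in $\R^d$. The process $Y\circ E$ describes a particle subject to long rests and long flights, and it is governed by the equation $\partial_t^\alpha u+(-\Delta)^{\beta/2}u=0$; see \cite{Chen}. In a heterogeneous medium, the rates of rests and flights depend on time and position. This leads to the operators
\begin{align}\label{eq:L}
\cL u(t,x)={}&\int_0^\infty\bigl(u(t-r,x)-u(t,x)\bigr)\,a(t,x,r)\,\nu(r)\dd r\notag\\
&+\int_{\R^d}\Bigl(\frac{u(t,x+y)+u(t,x-y)}{2}-u(t,x)\Bigr)\frac{b(t,x,y)}{|y|^{d+\beta}}\dd y,
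\end{align}
where $\nu(r)=r^{-1-\alpha}$, the coefficients $a$ and $b$ are Borel functions with values in $[1,\Lambda]$, and $b$ is even in $y$. We write $\fL(\Lambda)$ for this class and call $\Lambda$ the \textit{ellipticity ratio}.

For the neighbouring classes of equations, bounded solutions satisfy an interior H\"older estimate whatever the value of $\Lambda$. This is known for stationary equations \cite{BL,CS,Sil06}, and for equations in which the memory term is replaced by $-\partial_t$ \cite{CD,SS,Sil11}. Equations with memory in divergence form are treated in \cite{ACV,KRZ,Zacher}. The closest results for \eqref{eq:L} are those of Allen. He proved the H\"older estimate when $a$ is constant \cite{Allen1}, and more generally when $a$ does not depend on $x$ and satisfies $a(t,r)=a(t+r,r)$ \cite[Theorem 1.2]{Allen2}. He also proved it for arbitrary $a$ when there is no space variable \cite[Theorem 1.1]{Allen2}.

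At the end of \cite[Section 1.2]{Allen2}, Allen poses the problem of proving H\"older regularity when the memory kernel is also allowed to be rough and to depend on $x$. He states it for Isaacs equations, of which $\cL u=f$ with $\cL\in\fL(\Lambda)$ is the linear case, up to a normalization of constants. He observes that a solution seems to require a version of \cite[Theorem 1.1]{Allen2} with an $L^p$ norm of the right-hand side. To our knowledge, both questions have remained open.

This paper settles them as follows.
\begin{enumerate}[(i)]
\item For large $\Lambda$, H\"older regularity fails for all $\alpha$, $\beta$ and $d$. Smooth solutions of $\cL u=0$ with a common bound have no common modulus of continuity, in $t$ or in $x$. A continuous viscosity solution can violate any prescribed modulus in every open set (Theorem \ref{thm:main}).
\item The $L^p$ estimate fails for every $\Lambda>1$ and every $p<\infty$ (Theorem \ref{thm:Lp}).
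\item Nevertheless, the H\"older estimate holds when $\Lambda$ is close to $1$ (Theorem \ref{thm:small}). Hence there is a critical ratio $\Lambda_*\in(1,\infty)$ (Corollary \ref{cor:critical}).
\end{enumerate}
The proof of (ii) applies to stationary operators as well. Guillen and Schwab \cite{GS} obtained an Aleksandrov--Bakelman--Pucci estimate involving an integral norm for a special family of kernels, leaving open the full class of \cite{CS}. Corollary \ref{cor:ABP} shows that no such estimate holds for that class.

Our approach to (i) bears some resemblance to a recent argument of Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} from the numerical analysis of time-changed stochastic differential equations. Let $U(t)=\E[E_t]$ be the renewal function. They bound the moments of one increment of $E$ by iterated integration, following \cite{Lageras}, and then replace a maximum by a sum, which telescopes. For a grid of mesh $\Delta$ in $[0,1]$, the result is
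\begin{align}\label{eq:BJK}
\E\Bigl[\max_i\Bigl(\frac{E_{t_{i+1}}-E_{t_i}}{U(\Delta)}\Bigr)^n\Bigr]\le n!\,\frac{U(1)}{U(\Delta)}.
\end{align}
Thus a maximum along the path costs the factor $U(1)/U(\Delta)$, which is much smaller than the number of cells. They combine this with an exponential tilt that keeps the coefficient in their Gronwall inequality bounded.

The clock associated with \eqref{eq:L} is neither a L\'evy process nor independent of the spatial motion, so the theorems of \cite{BJK} do not apply to it. We work with a pointwise inequality. On a sequence of scales $\Delta_k$ we define products $W_k$ of oscillating factors, tilted exponentially in $k$, and estimate their means by iterated integration. We then form the sum
\[
V=\sum_{k=0}^N\frac{U(\Delta_k)}{U(1)}\,W_k .
\]
Because of the tilt, $\cL V\le C$ for a suitable $\cL\in\fL(\Lambda)$, with $C$ and $\Lambda$ \textit{independent of $N$}. This says that the maximum of $W_N$ along the path costs only $U(1)/U(\Delta_N)$, as in \eqref{eq:BJK}. A mirrored family $\wt W_k$ has the same property, and at every point one of $W_N$ and $\wt W_N$ exceeds $U(1)/U(\Delta_N)$ by a factor of at least $2^N$. As a result, a single process can be trapped in either of two disjoint, finely interlaced sets.

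Several other ingredients have precedents. The $W_k$ are variants of Riesz products, and Section \ref{s:Lp} uses Weierstrass sums; see \cite{Zygmund}. Multiscale constructions of singular elliptic measures go back to \cite{CFK}. Bass and Chen \cite{BC} showed that jumps along coordinate axes can destroy the Harnack inequality, although H\"older continuity survives in their setting. A discontinuous harmonic function for a jump kernel of variable order was constructed in \cite{BBCK}. In our example, both kernels are pointwise comparable to fixed ones.

Section \ref{s:increments} fixes the setting and proves the incremental estimates for the products. Section \ref{s:main} constructs the barrier and proves (i), and Section \ref{s:Lp} proves (ii). Section \ref{s:remarks} comments on the construction. Section \ref{s:sharp} proves (iii), which shows that the largeness of $\Lambda$ in (i) cannot be dropped.

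\section{Increments of products built on renewal scales}\label{s:increments}

\subsection{Operators and standing assumptions}

For $z=(t,x)$, put
\[
\delta^1_ru(z)=u(t-r,x)-u(z),\qquad \delta^2_yu(z)=\tfrac12\bigl(u(t,x+y)+u(t,x-y)\bigr)-u(z).
\]
With $v^\pm=\max\{\pm v,0\}$, let
\[
\cN^\pm u=\int_0^\infty(\delta_r^1u)^\pm\,\nu(r)\dd r+\int_{\R^d}(\delta_y^2u)^\pm\frac{\mathrm{d}y}{|y|^{d+\beta}},\qquad \cN=\cN^++\cN^-.
\]
The operator \eqref{eq:L} with $a=b=1$ is $\cL_0=\cN^+-\cN^-$. The extremal operators of $\fL(\Lambda)$ are
\begin{align}\label{eq:Pucci}
\cM^+=\cL_0+(\Lambda-1)\cN^+,\qquad \cM^-=\cL_0-(\Lambda-1)\cN^-.
\end{align}
We write $C_b^\infty$ for the bounded smooth functions whose derivatives of all orders are bounded.

A bounded continuous function $u$ is \textit{touched from above} at $z=(t,x)$ if some $C^2$ function $\varphi$ satisfies $\varphi(z)=u(z)$ and $\varphi\ge u$ on a box $[t-\rho,t]\times\overline B_\rho(x)$. At such a point $\cN^+u(z)<\infty$, so $\cL u(z)$ and $\cM^+u(z)$ are well defined in $[-\infty,\infty)$. The inequality $\cL u\ge f$, or $\cM^+u\ge f$, holds \textit{in the viscosity sense} if it holds at all such points. The reverse inequalities are defined by touching from below. This agrees with the definition in \cite{Allen2,CS}, where $u$ is replaced by $\varphi$ on the box. One implication follows by shrinking the box, and the other by monotonicity of the integrands.

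In Sections \ref{s:increments} and \ref{s:main} we allow a general memory kernel. Let $D$ be a driftless subordinator whose L\'evy measure is infinite and has a positive nonincreasing density $\nu$. Its renewal function $U$ is continuous and nondecreasing, with $U(0)=0$. We assume that, for some $c_*\ge1$ and $0<\underline\alpha\le\overline\alpha<1$,
\begin{align}\label{eq:S}
\frac1{c_*}\le r\,\nu(r)\,U(r)\le c_*,\qquad
\frac1{c_*}\Bigl(\frac Rr\Bigr)^{\underline\alpha}\le\frac{U(R)}{U(r)}\le c_*\Bigl(\frac Rr\Bigr)^{\overline\alpha},\qquad 0<r\le R\le1.
\end{align}
If $\nu(r)=r^{-1-\alpha}$, then $U$ is a multiple of $r^\alpha$ and \eqref{eq:S} holds. In general, $U(r)$ is comparable to $1/\phi(1/r)$, where $\phi$ is the Laplace exponent of $D$ \cite[Chapter III, Proposition 1]{Bertoin}. Hence \eqref{eq:S} also holds for tempered stable kernels and for finite sums of stable kernels.

The examples of Section \ref{s:main} depend only on $(t,x_1)$, and their coefficient $b$ depends on $y$ only through $h=|y_1|$. For such functions and coefficients, integrating out $y_2,\dots,y_d$ gives
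\begin{align}\label{eq:L2}
\cL u(z)=\sum_{i=1}^2\int_0^\infty\delta_h^iu(z)\,a_i(z,h)\,\nu_i(h)\dd h,\qquad \nu_1=\nu,\quad \nu_2(h)=c_{d,\beta}\,h^{-1-\beta}.
\end{align}
Here $a_1=a$, $a_2=b$, $c_{d,\beta}>0$, and $\delta^2_h$ acts on $x_1$. The same reduction applies to $\cN^\pm$.

Set $U_1=U/U(1)$ and $U_2(h)=h^\beta$. After enlarging $c_*$, each pair $(\nu_i,U_i)$ satisfies the inequalities \eqref{eq:S} with exponents $0<\underline\alpha_i\le\overline\alpha_i<i$. Note that $i$ is also the order of the difference $\delta^i_h$. For a function $g$ of one variable,
\begin{align}\label{eq:Taylor}
|\delta_h^ig(s)|\le h^i\sup_{|s'-s|\le h}|g^{(i)}(s')|.
\end{align}

\subsection{Incremental estimates}

We begin with the profile of a single factor. The condition on sumsets will allow both ends of a symmetric jump to land in a prescribed set.

\begin{lemma}\label{lem:profile}
There is a smooth $1$-periodic function $\chi:\R\to[0,1]$ such that $F_0=\{\chi=0\}$ and $F_1=\{\chi=1\}$ are Lebesgue null sets and $F_0+F_0=F_1+F_1=\R$.
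\end{lemma}

\begin{proof}
For a compact interval $I$, let $\mathcal C(I)$ be the middle-thirds Cantor set with convex hull $I$. The classical identity $\mathcal C([0,1])+\mathcal C([0,1])=[0,2]$ shows that $\mathcal C(I)+\mathcal C(J)=I+J$ whenever $|I|=|J|$. Put
\[
F_0=\Z+\mathcal C([0,0.5]),\qquad F_1=\Z+\bigl(\mathcal C([0.2,0.3])\cup\mathcal C([0.7,0.8])\cup\mathcal C([0.55,0.95])\bigr).
\]
Then $F_0+F_0\supset[0,1]$ and $F_1+F_1\supset[0.9,1.1]\cup[1.1,1.9]$, so both sumsets equal $\R$. The two sets are closed and null. They are disjoint because $\mathcal C([0,0.5])\subset[0,\frac16]\cup[\frac13,\frac12]$. Choose smooth $1$-periodic functions $f_j\ge0$ vanishing exactly on $F_j$, and set $\chi=f_0/(f_0+f_1)$.
\end{proof}

For a large number $q$, define
\[
\Gamma=256q,\qquad \psi=\Gamma^{\chi},\qquad \wt\psi=\Gamma^{1-\chi},\qquad K=\max\{1,\|\chi'\|_\infty,\|\chi''\|_\infty\}\log\Gamma.
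\]
For $i=1,2$, choose scales $1=\Delta_{i,0}>\Delta_{i,1}>\cdots$ such that
\[
U_i(\Delta_{i,k})=q^{-k}.
\]
By \eqref{eq:S},
\begin{align}\label{eq:ratios}
M_i:=(q/c_*)^{1/\overline\alpha_i}\le\frac{\Delta_{i,k}}{\Delta_{i,k+1}}\le(c_*q)^{1/\underline\alpha_i}=:\overline M_i.
\end{align}
We fix $q\ge2$ so large that, for $i=1,2$,
\begin{align}\label{eq:q}
M_i\ge4,\qquad e^{7K/M_i}\le2,\qquad
108K^2\sum_{m\ge1}\Bigl(\frac{2q}{(M_i)^i}\Bigr)^m\le\frac18,\qquad
\int_0^1(\psi+\wt\psi)\dd s\le\frac q{40}.
\end{align}
The first three conditions can be met because $K=O(\log q)$ and $\overline\alpha_i<i$. The last can be met because $F_0$ and $F_1$ are null sets, so that $\Gamma^{-1}\int_0^1(\psi+\wt\psi)\to0$ by dominated convergence. From now until the end of Section \ref{s:main}, constants denoted by $C$, $C_j$ or $c$ depend only on $\nu$, $\beta$ and $d$. In particular, they may depend on $q$.

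Define
\[
P_{i,k}(s)=\prod_{l=1}^k\psi(s/\Delta_{i,l}),\qquad P_{i,0}=1,
\]
and define $\wt P_{i,k}$ in the same way from $\wt\psi$. Since $\psi\ge1$, the products are nondecreasing in $k$. The following theorem bounds their increments from above and finds jumps along which a given product decreases. It holds for $\wt P_{i,k}$ too, because $1-\chi$ has the same properties as $\chi$.

\begin{theorem}\label{thm:increments}
Fix $i\in\{1,2\}$, and omit it from $P_{i,k}$, $\Delta_{i,k}$, $M_i$ and $\delta^i_h$.
\begin{enumerate}[(a)]
\item If $0\le l\le k$ and $I$ is a bounded interval with $|I|\ge\Delta_{l+1}$, then
\[
\frac1{|I|}\int_I\frac{P_k(s)}{P_l(s)}\dd s\le2\Bigl(\frac q{10}\Bigr)^{k-l}.
\]
\item For all $k\ge0$ and $s\in\R$,
\[
\int_0^\infty|\delta_hP_k(s)|\,\nu_i(h)\dd h\le C\,\frac{P_k(s)}{U_i(\Delta_k)}=Cq^kP_k(s).
\]
\item If $k\ge1$ and $\psi(s/\Delta_k)\ge8$, then there is an interval $I\subset[\Delta_k,3\Delta_k]$ of length $\Delta_{k+1}$ such that
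\[
\frac1{|I|}\int_I\delta_hP_n(s)\dd h\le P_n(s)\times
\begin{cases}
108K^2M^{-i(k-n)},&0\le n<k,\\
-\frac34,&n=k,\\
\frac12(q/10)^{n-k},&n>k.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first record two distortion bounds. Summing geometric series gives $|(\log P_k)'|\le2K/\Delta_k$ and $|(\log P_k)''|\le2K/\Delta_k^2$. Hence $|P_k'|\le2K\Delta_k^{-1}P_k$ and $|P_k''|\le6K^2\Delta_k^{-2}P_k$. Together with \eqref{eq:Taylor}, this yields
\begin{align}\label{eq:distortion}
P_k(s\pm h)\le e^{2Kh/\Delta_k}P_k(s),\qquad
|\delta_hP_k(s)|\le6\Bigl(\frac{Kh}{\Delta_k}\Bigr)^ie^{2Kh/\Delta_k}P_k(s).
\end{align}

(a) Fix $k$. Let $m_l$ be the supremum of the means of $P_k/P_l$ over intervals of length exactly $\Delta_{l+1}$, so that $m_k=1$. For $l<k$, cover such an interval by adjacent intervals $I'$ of length $\Delta_{l+2}$, with total length at most $2\Delta_{l+1}$. On each $I'$, the factor $\psi(s/\Delta_{l+1})$ is at most $e^{K/M}\le2$ times its mean over $I'$. Therefore
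\[
\int_{I'}\frac{P_k}{P_l}\dd s\le2m_{l+1}\int_{I'}\psi(s/\Delta_{l+1})\dd s.
\]
Summing over $I'$ and using periodicity and \eqref{eq:q}, we get $m_l\le4m_{l+1}\int_0^1\psi\le(q/10)m_{l+1}$. Thus $m_l\le(q/10)^{k-l}$. A general $I$ is covered by intervals of length $\Delta_{l+1}$ with total length at most $2|I|$, and (a) follows.

(b) For $h\le\Delta_k$, \eqref{eq:S} gives $\nu_i(h)\le c_*^2q^k(\Delta_k/h)^{\overline\alpha_i}h^{-1}$, and \eqref{eq:distortion} gives $|\delta_hP_k(s)|\le C(h/\Delta_k)^iP_k(s)$. Since $\overline\alpha_i<i$, this range contributes at most $Cq^kP_k(s)$.

For larger $h$ we use $|\delta_hP_k(s)|\le P_k(s)+P_k(s+h)+P_k(s-h)$. Let $0\le l<k$. On $(\Delta_{l+1},\Delta_l]$ we have $\nu_i(h)\le\nu_i(\Delta_{l+1})\le Cq^l/\Delta_l$, by \eqref{eq:S} and \eqref{eq:ratios}. Applying \eqref{eq:distortion} to $P_l$ and then using (a), we find
\[
\int_0^{\Delta_l}P_k(s\pm h)\dd h\le2e^{2K}\Delta_l\,(q/10)^{k-l}P_l(s).
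\]
As $P_l\le P_k$, the range $(\Delta_{l+1},\Delta_l]$ contributes at most $C(q^l+10^{l-k}q^k)P_k(s)$. The sum over $l<k$ is at most $Cq^kP_k(s)$.

Finally, for an integer $m\ge1$, part (a) with $l=0$ shows that the range $(m,m+1]$ contributes at most $\nu_i(m)(P_k(s)+4q^k)$. Since $\sum_m\nu_i(m)<\infty$ and $P_k\ge1$, this proves (b).

(c) Write $2s/\Delta_k=p+p'$ with $p,p'\in F_0$. Let $\eta\in[1,2)$ be congruent to $p-s/\Delta_k$ modulo $1$. Then both numbers $s/\Delta_k\pm\eta$ lie in $F_0$, where $\psi=1$. Put
\[
I=[\eta\Delta_k,\ \eta\Delta_k+\Delta_{k+1}]\subset[\Delta_k,3\Delta_k].
\]
For $h\in I$ we have $\psi((s\pm h)/\Delta_k)\le e^{K/M}$. By \eqref{eq:distortion}, we also have $P_{k-1}(s\pm h)\le e^{6K/M}P_{k-1}(s)$. Hence
\begin{align}\label{eq:drop}
P_k(s\pm h)\le2P_{k-1}(s)\le\tfrac14P_k(s),\qquad h\in I,
\end{align}
which settles the case $n=k$.

If $n<k$, then $h/\Delta_n\le3M^{-(k-n)}$ on $I$, and the claim follows from \eqref{eq:distortion} and \eqref{eq:q}. If $n>k$, then \eqref{eq:drop} and (a) give
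\[
\frac1{|I|}\int_IP_n(s\pm h)\dd h\le\frac14P_k(s)\cdot2\Bigl(\frac q{10}\Bigr)^{n-k}\le\frac12\Bigl(\frac q{10}\Bigr)^{n-k}P_n(s).
\]
The claim follows on discarding the negative term $-P_n(s)$ in $\delta_hP_n(s)$.
\end{proof}

\section{Failure of H\"older regularity: \textit{large} ellipticity ratios}\label{s:main}

Let $\Sigma=(-2,0]\times\R^d$. A \textit{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. Cubes and squares have sides parallel to the axes. The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\beta\in(0,2)$, and let $\nu$ satisfy \eqref{eq:S}; for example, $\nu(r)=r^{-1-\alpha}$ with $\alpha\in(0,1)$. There are constants $\Lambda_1$ and $C_0$, depending only on $\nu$, $\beta$ and $d$, with the following properties.
\begin{enumerate}[(a)]
\item For every $\eps\in(0,1)$ there are $\cL\in\fL(\Lambda_1)$ and $u\in C_b^\infty(\R^{1+d})$ such that $\|u\|_\infty\le C_0$ and $\cL u=0$ in $\Sigma$, and such that the following holds. Every cube of side $\eps$ in $\Sigma$ contains a pair of points differing only in $t$, and a pair differing only in $x$, at which the values of $u$ differ by at least $1$.
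\item For every modulus $\omega$ there are $\cL\in\fL(\Lambda_1)$ and a bounded, uniformly continuous viscosity solution $u$ of $\cL u=0$ in $\Sigma$ such that both quotients
\[
\frac{|u(t,x)-u(t',x)|}{\omega(|t-t'|)}\qquad\text{and}\qquad\frac{|u(t,x)-u(t,x')|}{\omega(|x-x'|)}
\]
are unbounded on every nonempty open subset of $\Sigma$.
\end{enumerate}
In particular, the choice $\omega(r)=1/\log(e+1/r)$ gives a continuous solution that is nowhere H\"older continuous.
\end{theorem}

The proof rests on a barrier and on a solvability statement, which we establish first. We use the form \eqref{eq:L2} and write $x$ for $x_1$. For an integer $N\ge1$, define
\begin{align}\label{eq:V}
W_k(t,x)=128^{-k}P_{1,k}(t)P_{2,k}(x),\qquad
V=\sum_{k=0}^N\frac{U(\Delta_{1,k})}{U(1)}\,W_k=\sum_{k=0}^Nq^{-k}W_k.
\end{align}
Define $\wt W_k$ and $\wt V$ in the same way from $\wt P_{i,k}$. All these functions belong to $C_b^\infty(\R^2)$. Since $\psi\wt\psi=\Gamma=256q$, we have $W_N\wt W_N=(2q)^{2N}$. Consequently,
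\begin{align}\label{eq:separation}
V\wt V\ge4^N\qquad\text{on }\R^2.
\end{align}
Let $h_N=\min\{\Delta_{1,N},\Delta_{2,N}\}$.

\begin{lemma}\label{lem:barrier}
There are constants $C_1$ and $C_2$, independent of $N$, such that
\begin{align}\label{eq:barrier}
\cN V\le C_1+C_2\sum_{i=1}^2\int_{h_N}^1(\delta_h^iV)^-\,\nu_i(h)\dd h\qquad\text{on }\R^2.
\end{align}
The same inequality holds for $\wt V$.
\end{lemma}

\begin{proof}
All functions are evaluated at a fixed point $z=(t,x)$. The renewal weights in \eqref{eq:V} cancel the factors $q^k$ in Theorem \ref{thm:increments}(b), so
\begin{align}\label{eq:upper}
\cN V\le C\sum_{n=0}^NW_n.
\end{align}

\medskip\noindent\textbf{Dominant indices.}
Call $k\in\{0,\dots,N\}$ \textit{dominant} if $W_n\le2^{|n-k|}W_k$ for all $n\in\{0,\dots,N\}$. Given $l$, let $k$ maximize $2^{-|l-k|}W_k$. By the triangle inequality, $k$ is dominant, and by maximality, $W_l\le2^{-|l-k|}W_k$. Since $\sum_{l\in\Z}2^{-|l|}=3$ and $W_0=1$, it follows that
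\begin{align}\label{eq:dominant}
\sum_{l=0}^NW_l\le3+3\sum_{k\ge1\text{ dominant}}W_k.
\end{align}

\medskip\noindent\textbf{Descent at a dominant index.}
Let $k\ge1$ be dominant. Then $W_k\ge W_{k-1}/2$, that is,
\[
\psi(t/\Delta_{1,k})\,\psi(x/\Delta_{2,k})\ge64.
\]
One of the two factors is at least $8$. Let $i$ be the corresponding coordinate, and let $I$ be the interval given by Theorem \ref{thm:increments}(c). The difference $\delta_h^i$ acts only on the factor $P_{i,n}$ of $W_n$. Using dominance and \eqref{eq:q}, we obtain
\[
\frac1{|I|}\int_I\delta_h^iV\dd h
\le q^{-k}W_k\Bigl(108K^2\sum_{m\ge1}\Bigl(\frac{2q}{(M_i)^i}\Bigr)^m-\frac34+\frac12\sum_{m\ge1}5^{-m}\Bigr)
\le-\frac12q^{-k}W_k.
\]
On $I$ we have $\nu_i(h)\ge\nu_i(\Delta_{i,k-1})\ge q^{k-1}/(c_*\Delta_{i,k-1})$. Moreover, $|I|\ge\Delta_{i,k-1}/\overline M_i^2$. Hence
\begin{align}\label{eq:lower}
\int_I(\delta_h^iV)^-\,\nu_i(h)\dd h\ge\frac{W_k}{2c_*q\,\overline M_i^2}.
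\end{align}

\medskip\noindent\textbf{Summation.}
For each $i$, the intervals $[\Delta_{i,k},3\Delta_{i,k}]$ with $1\le k\le N$ are disjoint and lie in $[h_N,1)$, because $M_i\ge4$. We may therefore add \eqref{eq:lower} over the dominant indices $k\ge1$. Combining the result with \eqref{eq:upper} and \eqref{eq:dominant} gives \eqref{eq:barrier}. The proof for $\wt V$ is identical.
\end{proof}

Put $\Lambda'=1+C_2$ and $\mu(\eta)=\sum_{i=1}^2\int_\eta^\infty\nu_i(h)\dd h$.

\begin{proposition}\label{prop:oscillation}
For every $\eps\in(0,1)$ there are an operator $\cL$ of the form \eqref{eq:L2} and a function $u\in C_b^\infty(\R^2)$ with the following properties.
\begin{enumerate}[(i)]
\item The coefficients $a_i(z,h)$ take values in $[1,\Lambda']$, are smooth in $z$, and equal $1$ for $h\ge1$.
\item $|u|\le1$ and $|\cL u|\le2$ on $\R^2$.
\item For $i=1,2$, every square of side $\eps$ contains points $z$ and $\tilde z$ that differ only in the $i$th coordinate and satisfy $u(z)\ge\frac12$ and $u(\tilde z)\le-\frac12$.
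\end{enumerate}
\end{proposition}

\begin{proof}
The integer $N$ will be chosen at the end.

\medskip\noindent\textbf{The operator.}
Let $A=\{V\le2^{N-1}\}$ and $\wt A=\{\wt V\le2^{N-1}\}$. By \eqref{eq:separation}, $V\ge2^{N+1}$ on $\wt A$. Composing $V$ with a cutoff therefore gives $\vartheta\in C_b^\infty(\R^2)$ with $0\le\vartheta\le1$, $\vartheta=1$ on $A$, and $\vartheta=0$ on $\wt A$.

Choose $\eta>0$ with $C_2\eta\,\mu(h_N)\le1$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\eta]$ and to $0$ on $[0,\infty)$. Then $v\zeta(v)\le\eta-v^-$ for all real $v$. Set $a_i=1+p_i$, where
\[
p_i(z,h)=C_2\Bigl(\vartheta(z)\,\zeta\bigl(\delta_h^iV(z)\bigr)+\bigl(1-\vartheta(z)\bigr)\,\zeta\bigl(\delta_h^i\wt V(z)\bigr)\Bigr)\1_{[h_N,1)}(h).
\]
Property (i) holds. With $C_3=C_1+1$, Lemma \ref{lem:barrier} and the inequality $\cL_0\le\cN$ give
\begin{align}\label{eq:super}
\cL V\le C_3\ \text{ on }A,\qquad \cL\wt V\le C_3\ \text{ on }\wt A.
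\end{align}

\medskip\noindent\textbf{The solution.}
We solve
\begin{align}\label{eq:resolvent}
u-\cL u=2\vartheta-1\qquad\text{on }\R^2.
\end{align}
Let $m=C_2\mu(h_N)$ and $T=\cL-\cL_0+m$. The operator $T$ preserves positivity and $T1=m$, so $\|Tv\|_\infty\le m\|v\|_\infty$. The operator $\cL_0$ generates a L\'evy process. Its resolvent $R=(1+m-\cL_0)^{-1}$ acts on $C_b^\infty$ by convolution with a positive measure of mass $1/(1+m)$. It suffices to find $u\in C_b^\infty$ with $u=RTu+R(2\vartheta-1)$.

Write $[v]_l$ for the largest supremum norm of a partial derivative of $v$ of order $l$. Then $[RTv]_0\le\frac m{1+m}[v]_0$. The derivatives of $p_i$ in $z$ are bounded uniformly in $h$, so the Leibniz rule gives
\[
[RTv]_l\le\frac m{1+m}[v]_l+B_l\sum_{j<l}[v]_j,\qquad l\ge1,
\]
with finite constants $B_l$ that may depend on $N$. For each $k$, the map $RT$ is thus a contraction of $C_b^k$ in the norm $\sum_{l\le k}\lambda^l[v]_l$, provided $\lambda>0$ is small enough. The fixed points for different $k$ coincide, which gives a solution $u\in C_b^\infty$ of \eqref{eq:resolvent}. It satisfies $\|u\|_\infty\le(m\|u\|_\infty+1)/(1+m)$. Hence $|u|\le1$, and (ii) follows from \eqref{eq:resolvent}.

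\medskip\noindent\textbf{Comparison with the barriers.}
We claim that
\begin{align}\label{eq:sandwich}
1-2^{2-N}(V+C_3)\le u\le-1+2^{2-N}(\wt V+C_3).
\end{align}
Let $v=1-2^{2-N}(V+C_3)-u$. Outside $A$ we have $v\le-1-u\le0$. On $A$, \eqref{eq:super} and \eqref{eq:resolvent} give
\[
v-\cL v=-2^{2-N}(V+C_3-\cL V)\le0.
\]
Suppose that $\sup v>0$, and take $z_n\in A$ with $v(z_n)\to\sup v$. Then
\[
(\delta_h^iv(z_n))^+\le\min\{\sup v-v(z_n),\,[v]_i\,h^i\}.
\]
By dominated convergence, $v(z_n)\le\cL v(z_n)\le\Lambda'\cN^+v(z_n)\to0$, a contradiction. This proves the first inequality in \eqref{eq:sandwich}. The same argument, applied to $-u$ and $\wt V$, proves the second.

\medskip\noindent\textbf{Points where the barriers are small.}
Choose $k_0\ge1$ with $2\Delta_{i,k_0}<\eps$ for $i=1,2$. Let $J_1\times J_2$ be a square of side $\eps$. We find a pair of points differing only in $x$; the other case is symmetric.

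A closed interval of length $2\Delta_{2,k}$ contains a closed interval of length $2\Delta_{2,k+1}$ whose left endpoint lies in $\Delta_{2,k}F_0$. On the smaller interval, $\psi(\cdot/\Delta_{2,k})\le e^{2K/M_2}\le2$. Iterating from $k=k_0$, we obtain $x\in J_2$ with $P_{2,k}(x)\le\Gamma^{k_0}2^k$ for all $k$. Using $F_1$ instead, we obtain $\tilde x\in J_2$ with $\wt P_{2,k}(\tilde x)\le\Gamma^{k_0}2^k$ for all $k$.

Now apply Theorem \ref{thm:increments}(a), with $l=0$, on a unit interval containing $J_1$. It gives
\[
\frac1\eps\int_{J_1}\bigl(V(t,x)+\wt V(t,\tilde x)\bigr)\dd t\le\frac{4\Gamma^{k_0}}\eps\sum_{k\ge0}\Bigl(\frac2{1280}\Bigr)^k\le\frac{8\Gamma^{k_0}}\eps.
\]
So for some $t\in J_1$, both $V(t,x)$ and $\wt V(t,\tilde x)$ are at most $8\Gamma^{k_0}/\eps$. This bound depends neither on $N$ nor on the square. Choose $N$ such that $2^{2-N}(8\Gamma^{k_0}/\eps+C_3)\le\frac12$. Then (iii) follows from \eqref{eq:sandwich}.
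\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We regard functions of $(t,x_1)$ as functions on $\R^{1+d}$.

\medskip\noindent\textbf{Removing the right-hand side.}
Suppose that $u$ and $f$ are continuous, with $|u|\le1$ and $|f|\le2$, and that $\cL u=f$ in the viscosity sense. Suppose also that $\cL\in\fL(\Lambda')$ and $a=1$ for $r\ge1$. Fix $\gamma\in C_c^\infty((-\infty,-3))$ such that $\gamma=-3$ on $[-5,-4]$ and
\[
\int_0^\infty\gamma(t-r)\nu(r)\dd r\ge2,\qquad t\in[-2,0].
\]
Since $\nu>0$, the last condition can be achieved by adding a large positive bump supported in $(-7,-6)$.

Let $w(t,x)=u(t,x)+\gamma(t)$. In $\Sigma$ we have $w=u$ and
\[
\cL w=F,\qquad F(t,x):=f(t,x)+\int_0^\infty\gamma(t-r)\nu(r)\dd r\in[0,C].
\]
Moreover,
\[
G(t,x):=\int_{t+4}^{t+5}\bigl(w(t,x)-w(t-r,x)\bigr)\nu(r)\dd r\ge\nu(5),\qquad (t,x)\in\Sigma,
\]
because the difference in the integrand is at least $1$. For $(t,x)\in\Sigma$, add $(F/G)(t,x)\1_{[t+4,t+5]}(r)$ to the coefficient $a$. This subtracts $F$ from $\cL w$ wherever $\cL w$ is defined. The new operator therefore annihilates $w$ in $\Sigma$. It belongs to $\fL(\Lambda_1)$ with $\Lambda_1=\max\{\Lambda',1+C/\nu(5)\}$, and $\|w\|_\infty\le C_0:=1+\|\gamma\|_\infty$.

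\medskip\noindent\textbf{Proof of (a).}
Apply the preceding step to the function of Proposition \ref{prop:oscillation}.

\medskip\noindent\textbf{Proof of (b).}
We superpose solutions whose operators are modified on disjoint ranges of jump sizes. Start with $\eta_1=\lambda_0=1$. At step $j\ge1$, make the following choices in order.
\begin{enumerate}[1.]
\item Choose $\lambda_j\in(0,\lambda_{j-1}/10]$ with $\lambda_j\bigl(3+2\Lambda'\mu(\eta_j)\bigr)\le2^{-j}$.
\item Choose $\eps_j\in(0,1/j)$ such that $\omega(\eps_j)\le\lambda_j/j$, and such that $\sum_{l<j}\lambda_lu_l$ varies by at most $\lambda_j/4$ over distances at most $\eps_j$.
\item Let $\cL_j$ and $u_j$ be given by Proposition \ref{prop:oscillation} with $\eps=\eps_j$.
\item Choose $\eta_{j+1}\in(0,\eta_j/2]$ such that $\Lambda'\sum_i\int_0^{\eta_{j+1}}|\delta_h^iu_j|\,\nu_i(h)\dd h\le1$ on $\R^2$. This is possible by \eqref{eq:Taylor}.
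\end{enumerate}
Let $\cL$ have the coefficients of $\cL_j$ for $h\in[\eta_{j+1},\eta_j)$, and coefficients $1$ for $h\ge1$. These coefficients lie in $[1,\Lambda']$ and are continuous in $z$ for each $h>0$. Comparing $\cL$ with $\cL_j$ on $h<\eta_{j+1}$ and on $h\ge\eta_j$, we get
\[
|\cL u_j|\le3+2\Lambda'\mu(\eta_j).
\]
Hence $v_n=\sum_{j\le n}\lambda_ju_j$ and $\cL v_n$ converge uniformly to continuous functions $u$ and $f$, both bounded by $1$. The function $u$ is uniformly continuous.

We check that $\cL u=f$ in the viscosity sense. Let $\varphi$ touch $u$ from above at $z$. After adding $|\cdot-z|^4$ to $\varphi$, we may assume that the contact is strict. Then maximum points $z_n$ of $v_n-\varphi$ on the box converge to $z$. For small $\rho$ and large $n$, the increments of $v_n$ at $z_n$ with $r,|y|<\rho$ are at most those of $\varphi$. Their contribution to $\cL v_n(z_n)$ is thus bounded above, uniformly in $n$, by a quantity that tends to $0$ with $\rho$. The remaining part of $\cL v_n(z_n)$ converges to the corresponding part of $\cL u(z)$, by dominated convergence. Letting $n\to\infty$ and then $\rho\to0$ gives $f(z)\le\cL u(z)$. Contact from below is treated in the same way.

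Finally, let $z$ and $\tilde z$ be a pair of points given by Proposition \ref{prop:oscillation}(iii) for $u_j$. Then
\[
u(z)-u(\tilde z)\ge\lambda_j-\frac{\lambda_j}4-2\sum_{l>j}\lambda_l\ge\frac{\lambda_j}2\ge\frac j2\,\omega(|z-\tilde z|).
\]
Every nonempty open set contains such pairs, in both directions, for all large $j$. Removing the right-hand side as above completes the proof.
\end{proof}

\section{Failure of $L^p$ estimates: \textit{arbitrary} ellipticity ratios}\label{s:Lp}

In this section $\nu(r)=r^{-1-\alpha}$. We consider functions of $t$ alone or of $x$ alone, so that only one of the integrals in \eqref{eq:L} is present. The next theorem shows that every smooth function is uniformly close to one that solves a homogeneous equation outside a small set.

\begin{theorem}\label{thm:Lp}
Let $\Lambda>1$, and let $\varphi\in C_b^\infty$ be a function of $t\in\R$ alone or of $x\in\R^d$ alone. There are functions $u_n\in C_b^\infty$ of the same variable and operators $\cL_n\in\fL(\Lambda)$, with coefficients independent of the other variable, such that
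\[
\|u_n-\varphi\|_\infty\to0,\qquad \sup_n\|\cL_nu_n\|_\infty<\infty,\qquad \bigl|\{\cL_nu_n\ne0\}\cap B_R\bigr|\to0\quad\text{for every }R>0.
\]
\end{theorem}

\begin{proof}
In the first case, let $i=1$, $s=t$ and $\sigma=\alpha$. In the second, let $i=2$, $s=x_1$ and $\sigma=\beta$. Since $0<\sigma<i$, there is an integer $m\ge2$ with
\[
16\pi^2\sum_{l\ge1}m^{-l(i-\sigma)}+2\sum_{l\ge1}m^{-l\sigma}\le\frac14.
\]
Put
\[
w_n(s)=\frac1n\sum_{k=1}^nm^{-k\sigma}\cos(2\pi m^ks).
\]
Then $\|w_n\|_\infty=O(1/n)$. By homogeneity of $\nu_i$, there are constants $\kappa_1$ and $\kappa_2$ such that
\[
\cL_0w_n(s)=\frac1n\sum_{k=1}^n\bigl(\kappa_1\cos(2\pi m^ks)+\kappa_2\sin(2\pi m^ks)\bigr).
\]
These functions are uniformly bounded. By orthogonality, their norms in $L^2(0,1)$ are $O(n^{-1/2})$.

No such cancellation occurs in $\cN w_n$. The mean of $\delta_h^i\cos(2\pi m^ks)$ over $h\in[m^{-k},2m^{-k}]$ equals $-\cos(2\pi m^ks)$. For these $h$, by \eqref{eq:Taylor} and the choice of $m$, the other terms of $w_n$ contribute at most $m^{-k\sigma}/(4n)$ to $|\delta_h^iw_n|$. Therefore
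\[
\int_{m^{-k}}^{2m^{-k}}|\delta_h^iw_n(s)|\,\nu_i(h)\dd h\ge\frac{\nu_i(2)}n\Bigl(|\cos(2\pi m^ks)|-\frac14\Bigr).
\]
Summing over $k$ and using $|\cos\theta|\ge\cos^2\theta=\frac12+\frac12\cos2\theta$, we obtain
\[
\cN w_n(s)\ge\nu_i(2)\Bigl(\frac14+\frac1{2n}\sum_{k=1}^n\cos(4\pi m^ks)\Bigr).
\]
Let $A_n$ be the set where $\cN w_n<\nu_i(2)/8$ or $|\cL_0w_n|>n^{-1/4}$. It is $1$-periodic in $s$. By orthogonality and Chebyshev's inequality, $|A_n\cap B_R|\to0$.

Set $u_n=\varphi+Hw_n$ for a constant $H>0$. Outside $A_n$,
\[
\cN u_n\ge H\nu_i(2)/8-\|\cN\varphi\|_\infty,\qquad |\cL_0u_n|\le\|\cN\varphi\|_\infty+Hn^{-1/4}.
\]
Fix $H$ so large that, for all large $n$, we have $\cN u_n>0$ and $(\Lambda+1)|\cL_0u_n|\le(\Lambda-1)\cN u_n$ outside $A_n$. At these points, define the coefficient of $\cL_n$ to be
\[
\frac{\Lambda+1}2\Bigl(1-\frac{\cL_0u_n}{\cN u_n}\operatorname{sign}(\delta u_n)\Bigr)\in[1,\Lambda],
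\]
where $\delta u_n$ stands for $\delta_r^1u_n$ or $\delta_y^2u_n$. In the second case this coefficient is even in $y$. It gives $\cL_nu_n=0$ outside $A_n$. On $A_n$, take the coefficient to be $1$, so that $\cL_nu_n=\cL_0u_n$ is bounded uniformly in $n$.
\end{proof}

\begin{corollary}\label{cor:ABP}
Let $\Lambda>1$ and $1\le p<\infty$. Let $\Omega=(-1,0)$ for functions of $t$, or $\Omega=B_1$ for functions of $x$. In neither case is there a constant $C$ such that
\[
\sup_\Omega u\le C\Bigl(\sup_{\Omega^c}|u|+\|\cL u\|_{L^p(\Omega)}\Bigr)
\]
for all $u\in C_b^\infty$ and $\cL\in\fL(\Lambda)$. The same is true with $\|\cL u\|_\infty^{1-\theta}\|\cL u\|_{L^p(\Omega)}^\theta$ in place of $\|\cL u\|_{L^p(\Omega)}$, for any $\theta\in(0,1]$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:Lp} to $\varphi\in C_c^\infty(\Omega)$ with $\max\varphi=1$. The left side tends to $1$, and the right side tends to $0$.
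\end{proof}

Now take $\varphi$ supported in $(-\frac12,0)$, and multiply $u_n$ by constants that tend to infinity slowly. This shows that the oscillation of $u$ on $[-\frac12,0]$ is not bounded in terms of $\sup_{t\le-1}|u|$ and $\|\cL u\|_{L^p(-1,0)}$. Hence \cite[Theorem 1.1]{Allen2} has no $L^p$ version.

\section{Remarks}\label{s:remarks}

The following remarks interpret the construction and indicate its scope. They are not used in any proof.

\begin{remark}[The barrier and the telescoping bound]
The operator of Proposition \ref{prop:oscillation} generates a Markov process $Z$. It is obtained from the independent pair $(-D,Y)$ by inserting extra jumps at a bounded, state-dependent rate. Let $\tau$ be its exit time from $A$. For $z\in A$, Dynkin's formula and \eqref{eq:super} give
\[
\mathbb P_z(\tau\le S)\le2^{1-N}\bigl(V(z)+C_3S\bigr),
\]
and the analogous bound holds for $\wt A$. So two copies of $Z$ started at nearby points can stay in disjoint sets with probability close to $1$.

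The weight $U(\Delta_{1,N})/U(1)$ of the last term of $V$ is the reciprocal of the cost in \eqref{eq:BJK}. Charging one unit for each cell of the grid would give the weight $\Delta_{1,N}\le M_1^{-N}$ instead. The argument for \eqref{eq:separation} would then break down, because $M_1>2q$.
\end{remark}

\begin{remark}[Why two variables are needed]
With a single variable and a general height $\Gamma$, one has $W_N\wt W_N\le\Gamma^N$, so the separation argument would require $\Gamma>q^2$. However, the Cauchy--Schwarz inequality and the last condition in \eqref{eq:q} force
\[
\Gamma\le\int_0^1\psi\dd s\int_0^1\wt\psi\dd s<q^2.
\]
This is consistent with \cite[Theorem 1.1]{Allen2} and \cite{CS}. With two variables, a jump changes only one of the two factors of $W_k$, while both factors contribute to \eqref{eq:separation}.
\end{remark}

\begin{remark}[Two spatial directions]
The proofs of Lemma \ref{lem:barrier} and Proposition \ref{prop:oscillation} do not use the one-sidedness of the first variable. They remain valid when Theorem \ref{thm:increments} is applied with $i=2$ in both variables. Consequently, for large $\Lambda$, bounds on $u$ and on
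\[
\sum_{j=1}^2\int_0^\infty\bigl(u(x+he_j)+u(x-he_j)-2u(x)\bigr)\frac{b_j(x,h)}{h^{1+\beta}}\dd h,\qquad 1\le b_j\le\Lambda,
\]
imply no modulus of continuity in $\R^2$. The coefficients here vary with the jump size $h$, which is not the case in \cite{BC}.
\end{remark}

\section{Sharpness of the condition on the ellipticity ratio}\label{s:sharp}

Theorem \ref{thm:Lp} holds for all $\Lambda>1$, so one might expect the same of Theorem \ref{thm:main}. The following theorem rules this out. Let $\nu(r)=r^{-1-\alpha}$, $\HH=(-\infty,0]\times\R^d$ and $Q_r=(-r,0]\times B_r$. We consider bounded continuous functions on $\HH$ that satisfy
\begin{align}\label{eq:class}
\cM^+u\ge-F,\qquad \cM^-u\le F\qquad\text{in }Q_2
\end{align}
in the viscosity sense, for a constant $F\ge0$. This class contains the solutions of the Isaacs equations in Allen's question.

\begin{theorem}\label{thm:small}
There are constants $\Lambda_0>1$ and $C$, depending only on $\alpha$, $\beta$ and $d$, with the following property. If $\Lambda\le\Lambda_0$ and $u$ satisfies \eqref{eq:class}, then
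\[
|u(t,x)-u(t',x')|\le C\bigl(\|u\|_\infty+F\bigr)\bigl(|t-t'|^{\alpha/4}+|x-x'|^{\beta/4}\bigr),\qquad (t,x),(t',x')\in Q_1.
\]
\end{theorem}

The proof uses the doubling of variables of Ishii and Lions \cite{IL}, adapted to nonlocal equations in \cite{BCI}. The pairing of jumps below is an analytic form of the Mineka coupling; see \cite{Lindvall}.

\begin{proof}
We may assume that $\|u\|_\infty\le1$, $F\le1$ and $\Lambda\le2$. In this proof, constants depend only on $\alpha$, $\beta$ and $d$.

\medskip\noindent\textbf{The test function.}
For $w=(\tau,\xi)\ne0$, let $X=|\tau|^{\alpha/4}$, $Y=|\xi|^{\beta/4}$ and $\rho=\max\{X,Y\}$. Let $\zeta:[0,\infty]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac1{16}]$ and to $1$ on $[\frac18,\infty]$. Define
\[
\Phi(w)=X\zeta(X/Y)+Y\zeta(Y/X),\qquad \Phi(0)=0.
\]
This function is continuous, even, and smooth away from the origin. It satisfies
\begin{align}\label{eq:Phi}
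\max\{\rho,\ X+Y-\rho/8\}\le\Phi\le X+Y.
\end{align}
By smoothness and the upper bound in \eqref{eq:Phi}, $\cN\Phi$ is bounded on the compact set $\{\rho=1\}$. Since $\Phi(\lambda^{4/\alpha}\tau,\lambda^{4/\beta}\xi)=\lambda\Phi(\tau,\xi)$, scaling gives
\begin{align}\label{eq:NPhi}
\cN\Phi(w)\le C_4\rho^{-3}.
\end{align}

Fix $g\in C_b^\infty$ with $0\le g\le2$, $g=0$ on $Q_1$, and $g=2$ on $\HH\setminus Q_{3/2}$. For $L>0$, set
\[
\Psi(z,z')=u(z)-u(z')-L\Phi(z-z')-g(z)-g(z'),\qquad z,z'\in\HH.
\]
It suffices to show that $\Psi\le0$ when $L$ is a sufficiently large constant. Suppose that $\sup\Psi>0$. The supremum is then attained at some $z,z'\in Q_{3/2}$. Put $w=z-z'=(\tau,\xi)$. Then $w\ne0$ and $L\rho\le2$.

\medskip\noindent\textbf{A lower bound from the equation.}
Up to additive constants, $L\Phi(\cdot-z')+g$ touches $u$ from above at $z$, and $-L\Phi(\cdot-z)-g$ touches $u$ from below at $z'$. Both comparisons hold on all of $\HH$. By \eqref{eq:NPhi},
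\[
\cN^+u(z)+\cN^-u(z')\le2C_4L\rho^{-3}+C.
\]
By \eqref{eq:class}, the quantities $\cN^-u(z)$ and $\cN^+u(z')$ are finite as well. Using \eqref{eq:Pucci}, we get
\begin{align}\label{eq:from-equation}
\cL_0u(z)-\cL_0u(z')\ge-C-2(\Lambda-1)C_4L\rho^{-3}.
\end{align}

\medskip\noindent\textbf{An upper bound from maximality.}
For $e\in\HH$, let $J(e)=\Psi(z+e,z'+e)-\Psi(z,z')$. Then $J\le0$, and
\begin{align}\label{eq:J}
\cL_0u(z)-\cL_0u(z')-\cL_0g(z)-\cL_0g(z')=\int_0^\infty\frac{J(-r,0)}{r^{1+\alpha}}\dd r+\int_{\R^d}\frac{J(0,y)}{|y|^{d+\beta}}\dd y.
\end{align}
For $e,e'\in\HH$, the inequality $\Psi(z+e,z'+e')+\Psi(z+e',z'+e)\le2\Psi(z,z')$ can be rewritten as
\begin{align}\label{eq:pair}
J(e)+J(e')\le L\bigl(\Phi(w+e-e')+\Phi(w-e+e')-2\Phi(w)\bigr).
\end{align}

Suppose first that $X\ge Y$. Take $e=(-r,0)$ and $e'=(-r-|\tau|,0)$, with $|\tau|<r<2|\tau|$. By \eqref{eq:Phi}, the right side of \eqref{eq:pair} equals
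\[
L\bigl(\Phi(2\tau,\xi)+\Phi(0,\xi)-2\Phi(\tau,\xi)\bigr)\le L\bigl(\sqrt2-\tfrac74\bigr)\rho\le-L\rho/4.
\]
Since $|\tau|^\alpha=\rho^4$ and $J\le0$, the right side of \eqref{eq:J} is at most $-\frac14\,3^{-1-\alpha}L\rho^{-3}$.

Suppose next that $Y>X$. Take $e=(0,y)$ and $e'=(0,y+\xi)$, with $y\in B_{|\xi|/2}(\xi)$. The same computation gives $J(e)+J(e')\le-L\rho/4$. The points $y$ and $y+\xi$ range over two disjoint balls inside $B_{3|\xi|}$, and $|\xi|^\beta=\rho^4$.

In both cases, therefore, there is a constant $c>0$ such that
\begin{align}\label{eq:from-max}
\cL_0u(z)-\cL_0u(z')\le C-cL\rho^{-3}.
\end{align}

\medskip\noindent\textbf{Conclusion.}
Let $\Lambda_0=1+\min\{1,c/(4C_4)\}$. For $\Lambda\le\Lambda_0$, the bounds \eqref{eq:from-equation} and \eqref{eq:from-max} give $L\rho^{-3}\le C_5$. Since $\rho\le2/L$, it follows that $L^4\le8C_5$. Hence $\Psi\le0$ for every larger $L$.
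\end{proof}

\begin{corollary}\label{cor:critical}
For all $\alpha\in(0,1)$, $\beta\in(0,2)$ and $d\ge1$, there is a number $\Lambda_*\in(1,\infty)$ with the following property. If $\Lambda<\Lambda_*$, then there are $\gamma\in(0,1)$ and $C<\infty$ such that every solution of \eqref{eq:class} satisfies
\[
\|u\|_{C^\gamma(Q_1)}\le C\bigl(\|u\|_\infty+F\bigr).
\]
If $\Lambda>\Lambda_*$, then no such $\gamma$ and $C$ exist.
\end{corollary}

\begin{proof}
The class \eqref{eq:class} grows with $\Lambda$. Hence the ratios for which the estimate holds form an interval with left endpoint $1$. By Theorems \ref{thm:small} and \ref{thm:main}, its right endpoint $\Lambda_*$ lies in $[\Lambda_0,\Lambda_1]$.
\end{proof}

\begin{remark}
We have not tried to optimize $\Lambda_0$ or $\Lambda_1$. Our arguments do not determine the value of $\Lambda_*$, nor whether the estimate holds at $\Lambda=\Lambda_*$.
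\end{remark}

\end{document}
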